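# Linear Saddle Points in LQG Games with Private Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider zero-sum linear-quadratic-Gaussian (LQG) games in which each player sees only its own measurements of a plant that both players drive. Such games have been studied since the late 1960s, but outside special cases it has not been known whether they have a value or whether linear strategies attain it. We settle both questions for finite horizons. Under a convexity condition on the noise-free system, the game has a value, and nonlinear strategies cannot improve on it. If the condition holds for both players, there is a saddle point in which each uses a causal linear filter plus private Gaussian noise. The noise cannot be omitted in general. For the standard pursuit–evasion game, in discrete and in continuous time, we obtain a saddle point whenever the evader's control weight exceeds a deterministic threshold, and an infinite value below that threshold. Finally, we show that general-sum LQG games with energy budgets have linear equilibria for any number of players.

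## I. Introduction

Many control systems face an opponent who has sensors of its own. An attacker who injects inputs into a plant may watch some of its outputs, though not those that the operator watches. In pursuit and evasion, each vehicle tracks the other through its own noisy radar. In both cases, an action moves the state and also changes what the other side learns.

The basic model of this situation is the zero-sum LQG game with private measurements. To estimate the state, a player must estimate the opponent's actions, hence the opponent's estimate, hence the opponent's estimate of its own estimate, and so on. This regress defeats the usual Riccati approach. It leaves two questions: does the game have a value, and can the players secure it with linear strategies?

In this paper, we answer both affirmatively for finite horizons. We first treat discrete time with an arbitrary linear measurement structure, and then the differential game with independent measurement noises. Our linear strategies may add private Gaussian noise to the output of a filter, and they are optimal against nonlinear strategies as well. We then turn to several players with unrelated costs.

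The main tool comes from the work of Farokhi, Teixeira, and Langbort on strategic sensors [1]. They express a sender's quadratic cost through the second moments of its message, describe the attainable moments by a Schur complement, and realize them by a linear map plus independent Gaussian noise. We apply this idea to *lotteries over linear strategies*. Against a fixed linear opponent, a lottery can be replaced by one linear strategy whose noise absorbs the spread of the lottery. The replacement depends on the opponent, so it does not make the game convex–concave. However, the dependence is continuous, which suffices for a fixed-point argument. We also use the purified-output form of the Youla parametrization [2], [3] and Browder's method of continuous selections [4].

Behn and Ho [5] and Rhodes and Luenberger [6] solved cases in which one player has perfect measurements or none. For two noisy sensors, Willman [7] derived implicit equations for a linear saddle point, and Bagchi and Olsder [8] gave a Hilbert-space treatment. To our knowledge, no general existence theorem followed. Başar and Mintz [9] exhibited a game whose maximin strategy is a Gaussian process.

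Later results assume identical measurements [10], strategy-independent common beliefs [11], or mutual quadratic invariance [12]. Others construct signaling equilibria from a solution of a fixed-point equation [13], or study best-response iterations [14]. Linear controllers are also optimal in distributionally robust LQ control [15], [16], where the adversary chooses a noise distribution but does not observe the controller. Our results differ in three respects.

1. The two players' measurements need not be nested or otherwise related, and both players may signal through the plant.
2. The horizon need not be short, nor the coupling weak. Our hypotheses involve only the noise-free system, and for pursuit–evasion they give the exact threshold for a finite value.
3. Existence is proved, with no assumption that a system of coupled equations is solvable.

The conclusion contrasts with the cooperative case. There, private measurements can make nonlinear laws strictly better [17], and the optimality of affine laws depends on the parameters [18]. In a zero-sum game, a pair of mutual best replies is globally optimal, and this difference is what we exploit.

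Section II treats two-player zero-sum games, Section III treats several players, and Section IV lists what remains open. The lemmas are proved in the appendices.

### A. Notation

Signals are stacked over time. A matrix is *causal* if it is block lower triangular, and *strictly causal* if its diagonal blocks also vanish. We write $V_{ab}=\mathbb E\{ab^\top\}$ and $r^+=\max(r,0)$. The set of probability vectors $(p_0,\dots,p_k)$ is $\Delta_k$. For operators, $\top$ is the adjoint, $\|\cdot\|$ is the operator norm, and $\|\cdot\|_2$ is the Hilbert–Schmidt norm. The *energy* of a control $u$ is $\mathbb E\|u\|^2$.

## II. Two Players with Private Measurements

### A. Discrete-Time Games

At each stage $t=1,\dots,T$, player $i$ receives a vector $y^i_t$ and chooses a vector $u^i_t$. The measurements are

$$y^1=C_1\xi+D_1u^2,\qquad y^2=C_2\xi+D_2u^1,\tag{1}$$

where $\xi$ is a standard Gaussian vector and $D_1,D_2$ are strictly causal. Player 1 minimizes, and player 2 maximizes,

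$$J=\mathbb E\{\zeta^\top M\zeta\},\qquad \zeta=(\xi,u^1,u^2),\tag{2}$$

where $M$ is any symmetric matrix.

Each player remembers its past and can subtract the effect of its own actions, which is why that effect is absent from (1). We take $[C_i\ D_i]$ to have full row rank. This loses nothing, because a row that is a combination of earlier rows gives a redundant measurement. Noiseless and shared measurements are allowed.

A *strategy* is a sequence of measurable maps $u^i_t=g^i_t(y^i_1,\dots,y^i_t,\omega^i)$, where the private seeds $\omega^1,\omega^2$ are independent of each other and of $\xi$. It is *linear* if

$$u^i=K_iy^i+e^i,\tag{3}$$

where $K_i$ is causal and the seed $e^i$ is zero-mean Gaussian with covariance $N_i\succeq0$. We identify it with $(K_i,N_i)$. These pairs form a closed convex set $\mathcal L_i$.

Let $\Gamma_i$ be the set of strategies that have finite energy against every linear opponent. If both players use nonlinear strategies and (2) is undefined, we assign it an arbitrary value in $[-\infty,\infty]$. No result depends on this choice.

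**Definition II.1 (Value and saddle point).** The game has value $J^*$ if $\inf_{\Gamma_1}\sup_{\Gamma_2}J=\sup_{\Gamma_2}\inf_{\Gamma_1}J=J^*$. A pair $(\sigma^*,\tau^*)$ is a saddle point if $J(\sigma^*,\tau)\le J(\sigma^*,\tau^*)\le J(\sigma,\tau^*)$ for all $\sigma\in\Gamma_1$ and $\tau\in\Gamma_2$.

Let $H_1(K_2)$ be the symmetric matrix of the form $u\mapsto\zeta^\top M\zeta$ at $\zeta=(0,u,K_2D_2u)$. Likewise, let $H_2(K_1)$ be that of $u\mapsto-\zeta^\top M\zeta$ at $\zeta=(0,K_1D_1u,u)$.

**Assumption II.1.** There is a causal $K_2^0$ with $H_1(K_2^0)\succ0$.

**Assumption II.2.** There is a causal $K_1^0$ with $H_2(K_1^0)\succ0$.

Each assumption asks for just one feedback law against which the opponent's noise-free problem is strictly convex.

We next describe the problem that player 1 faces against a fixed $\tau=(K_2,N_2)\in\mathcal L_2$. Everything has a counterpart for player 2, with cost $-J$. Substituting (3) in (1) gives

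$$y^1=\eta+Gu^1,\qquad \eta=C_1\xi+D_1(K_2C_2\xi+e^2),\qquad G=D_1K_2D_2.\tag{4}$$

The Gaussian vector $\eta$ does not depend on player 1's strategy, and $G$ is strictly causal. Moreover,

$$J=J_0+2\,\mathbb E\langle u^1,\ell\rangle+\mathbb E\langle u^1,Hu^1\rangle,\tag{5}$$

where $H=H_1(K_2)$, $J_0$ is a constant, and $\ell$ is linear in $(\xi,e^2)$.

A linear strategy $(K,N)$ produces $u^1=Q\eta+f$, where $f$ is independent Gaussian noise with covariance $R$, and

$$Q=(I-KG)^{-1}K,\qquad R=(I-KG)^{-1}N(I-KG)^{-\top}.\tag{6}$$

The inverse exists because $KG$ is nilpotent, and it equals $I+QG$. Hence (6) is a homeomorphism of $\mathcal L_1$ onto itself, with inverse

$$K=(I+QG)^{-1}Q,\qquad N=(I+QG)^{-1}R(I+QG)^{-\top}.\tag{7}$$

We call $(Q,R)$ the *coordinates* of the strategy against $\tau$. With $\Sigma=V_{\eta\eta}$ and $\Lambda=V_{\ell\eta}$, the cost becomes

$$J=J_0+2\operatorname{trace}(Q\Lambda^\top)+\operatorname{trace}\big(H(Q\Sigma Q^\top+R)\big).\tag{8}$$

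In particular, $J$ is continuous in each player's linear strategy. We need three lemmas, each of which also holds with the players exchanged.

**Lemma II.2.** For every $\tau\in\mathcal L_2$ and $\sigma\in\Gamma_1$, there is $\hat\sigma\in\mathcal L_1$ that gives the same cost and the same energy against $\tau$.

*Proof.* See Appendix A. ∎

**Lemma II.3.** Given $\sigma_0,\dots,\sigma_k\in\mathcal L_1$, there is a continuous map $\Phi_1:\Delta_k\times\mathcal L_2\to\mathcal L_1$ such that

$$J(\Phi_1(p,\tau),\tau)=\sum_{j=0}^kp_jJ(\sigma_j,\tau),$$

and $\Phi_1(p,\tau)=\sigma_j$ whenever $p_j=1$.

*Proof.* See Appendix B. ∎

We write $\Phi_2(p,\sigma)$ for the corresponding map of player 2.

**Lemma II.4.** Under Assumption II.1, let $\tau_0=(K_2^0,I)$. Then $J(\cdot,\tau_0)$ is bounded below, and $\mathcal S_c=\{\sigma\in\mathcal L_1:J(\sigma,\tau_0)\le c\}$ is compact for every $c\in\mathbb R$.

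*Proof.* See Appendix C. ∎

**Theorem II.5.** Under Assumption II.1, the game has a value $J^*\in(-\infty,+\infty]$, and

$$J^*=\min_{\sigma\in\mathcal L_1}\,\sup_{\tau\in\Gamma_2}J(\sigma,\tau)=\sup_{\tau\in\mathcal L_2}\,\inf_{\sigma\in\Gamma_1}J(\sigma,\tau).\tag{9}$$

If Assumption II.2 also holds, then $J^*$ is finite and there is a saddle point in $\mathcal L_1\times\mathcal L_2$.

*Proof.* Set $\overline J=\inf_{\mathcal L_1}\sup_{\mathcal L_2}J$ and $\underline J=\sup_{\mathcal L_2}\inf_{\mathcal L_1}J$. By Lemma II.2, these are the two sides of (9), with an infimum in place of the minimum. We have $\underline J\le\overline J$, and $\underline J>-\infty$ by Lemma II.4. Suppose that $\underline J<c<\overline J$ for some real $c$.

*Step 1: a continuous reply for the maximizer.* Since $c<\overline J$, the open sets $\{\sigma:J(\sigma,\tau)>c\}$, $\tau\in\mathcal L_2$, cover $\mathcal S_c$. Let $\tau_1,\dots,\tau_k$ give a finite subcover. Define

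$$a_0(\sigma)=\big(J(\sigma,\tau_0)-c\big)^+,$$

$$a_j(\sigma)=\big(J(\sigma,\tau_j)-c\big)^+\big(c+1-J(\sigma,\tau_0)\big)^+,\qquad 1\le j\le k.$$

Outside $\mathcal S_c$ we have $a_0>0$, and on $\mathcal S_c$ some $a_j$ with $j\ge1$ is positive. Thus $p_j=a_j/\sum_ia_i$ defines a continuous map $p:\mathcal L_1\to\Delta_k$.

Apply Lemma II.3 to $\tau_0,\dots,\tau_k$, and set $\alpha(\sigma)=\Phi_2(p(\sigma),\sigma)$. The map $\alpha$ is continuous. Since $p_j(\sigma)>0$ only if $J(\sigma,\tau_j)>c$,

$$J(\sigma,\alpha(\sigma))>c\qquad\text{for all }\sigma\in\mathcal L_1.\tag{10}$$

Outside $\mathcal S_{c+1}$ we have $p_0=1$, and hence $\alpha=\tau_0$. Therefore the range of $\alpha$ lies in a compact convex set $\mathcal K\subset\mathcal L_2$.

*Step 2: a continuous reply for the minimizer.* Since $c>\underline J$, the open sets $\{\tau:J(\sigma,\tau)<c\}$, $\sigma\in\mathcal L_1$, cover $\mathcal K$. Let $\sigma_0,\dots,\sigma_l$ give a finite subcover. Let $q(\tau)\in\Delta_l$ be proportional to the vector with entries $(c-J(\sigma_j,\tau))^+$. Then $\beta(\tau)=\Phi_1(q(\tau),\tau)$ is continuous on $\mathcal K$, and

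$$J(\beta(\tau),\tau)<c\qquad\text{for all }\tau\in\mathcal K.\tag{11}$$

*Step 3: a fixed point.* By Brouwer's theorem, $\alpha\circ\beta:\mathcal K\to\mathcal K$ has a fixed point $\tau$. With $\sigma=\beta(\tau)$, we have $\tau=\alpha(\sigma)$, so (10) contradicts (11). Hence $\underline J=\overline J$. The upper and lower values over $\Gamma_1\times\Gamma_2$ lie between the two sides of (9), so they equal this number too.

*Step 4: attainment.* If $J^*=\infty$, every $\sigma$ attains the minimum. Otherwise, the function $\sup_{\mathcal L_2}J(\cdot,\tau)$ is lower semicontinuous on the compact set $\mathcal S_{J^*+1}$ and exceeds $J^*+1$ outside it. It therefore has a minimizer $\sigma^*$.

Under Assumption II.2, the same argument applies to $-J$ with the players exchanged. It shows that $J^*<\infty$ and that some $\tau^*\in\mathcal L_2$ attains the supremum in (9). Then $J(\sigma^*,\tau)\le J^*\le J(\sigma,\tau^*)$ for all $\sigma\in\Gamma_1$ and $\tau\in\Gamma_2$. ∎

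**Remark II.1.** Perfect recall is essential. Witsenhausen's problem [17] can be read as a game with an inactive maximizer and a minimizer who forgets its first measurement. In that game, linear strategies need not be optimal.

We now specialize to the standard pursuit–evasion, or disturbance-attenuation, game

$$x_{t+1}=A_tx_t+B^1_tu^1_t+B^2_tu^2_t+w_t,$$

$$J=\mathbb E\sum_{t=1}^T\big(\|S_tx_{t+1}\|^2+\|u^1_t\|^2-\gamma^2\|u^2_t\|^2\big).\tag{12}$$

Player $i$ measures $F^i_tx_t+v^i_t$. The initial state and all noises are jointly Gaussian with zero mean, so this game has the form (1)–(2).

Let $\Theta(K_1)$ be the map from $u^2$ to $((S_tx_{t+1})_t,u^1)$ when $\xi=0$ and $u^1=K_1D_1u^2$. Define

$$\gamma^*=\inf_{K_1\text{ causal}}\|\Theta(K_1)\|.\tag{13}$$

Since $\Theta$ is affine in $K_1$, this is a convex problem. It does not involve the noise or the maximizer's sensor.

**Corollary II.6.** The game (12) satisfies (9) for every $\gamma\ge0$. It has a linear saddle point if $\gamma>\gamma^*$, and $J^*=+\infty$ if $\gamma<\gamma^*$.

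*Proof.* We have $H_1(0)\succeq I$ and $H_2(K_1)=\gamma^2I-\Theta(K_1)^\top\Theta(K_1)$. Thus Assumption II.1 always holds, and Assumption II.2 holds when $\gamma>\gamma^*$. If $\gamma<\gamma^*$, every $H_2(K_1)$ has a negative eigenvalue. By (8), noise of increasing variance along its eigenvector drives $J$ to $+\infty$. Hence the minimum in (9) is infinite. ∎

By (9), when $\gamma<\gamma^*$ no nonlinear controller keeps the worst-case cost finite either. The next corollary describes the saddle points.

**Corollary II.7.** A pair in $\mathcal L_1\times\mathcal L_2$ is a saddle point if and only if each player's coordinates against the other satisfy

$$H\succeq0,\qquad HR=0,\qquad [HQ\Sigma+\Lambda]_{ts}=0\quad(s\le t),\tag{14}$$

where $[\cdot]_{ts}$ denotes a block. This system is solvable under Assumptions II.1 and II.2. If both matrices $H$ are nonsingular at a solution, then neither player randomizes, and every saddle point in $\Gamma_1\times\Gamma_2$ generates the same actions almost surely.

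*Proof.* By Lemma II.2, a best reply is found by minimizing (8). A matrix $R$ minimizes $\operatorname{trace}(HR)$ over $R\succeq0$ exactly when $H\succeq0$ and $HR=0$. In that case (8) is convex in $Q$, and the last condition in (14) is stationarity. Solvability follows from Theorem II.5.

If $H\succ0$, then $R=0$. By Appendix A and strict convexity, every best reply in $\Gamma_1$ produces the action $Q\eta$ almost surely, and the same holds for player 2. For another saddle point $(\sigma',\tau')$, we have

$$J(\sigma',\tau^*)\le J(\sigma',\tau')\le J(\sigma^*,\tau')\le J^*\le J(\sigma',\tau^*).$$

Thus $\sigma'$ and $\tau'$ are best replies to $\tau^*$ and $\sigma^*$, respectively. Both prescribe the original actions along the original play, and induction on $t$ completes the proof. ∎

**Example 1.** This classical type of minimax estimation problem (compare [9]) shows the roles of the noise and of Assumption II.2. The maximizer chooses a scalar $d$ with no information. The minimizer sees $y=d+\xi$ and chooses $u$. The cost is $\mathbb E\{(d-u)^2-\gamma^2d^2\}$ with $0\le\gamma<1$.

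For $\gamma>0$, both assumptions hold. The rule $u=(1-\gamma)y$ costs $(1-\gamma)^2$ against every $d$, and it is the best reply to a zero-mean Gaussian $d$ of variance $(1-\gamma)/\gamma$. A deterministic $d$ secures at most zero, so randomization is necessary.

For $\gamma=0$, only Assumption II.1 holds, and the value is 1. A strategy of energy $N$ secures at most $N/(N+1)$, so there is no saddle point.

### B. Continuous-Time Games

We now consider the differential game with two noisy sensors, as in [7], [8]. On $[0,T]$, let

$$dx=(Ax+B_1u^1+B_2u^2)\,dt+B_0\,dw,$$

$$J=\mathbb E\Big\{\|S_Tx(T)\|^2+\int_0^T\big(\|Sx\|^2+\|u^1\|^2-\gamma^2\|u^2\|^2\big)dt\Big\}.\tag{15}$$

Player $i$ observes a process with increments $F_ix\,dt+dv^i$. The coefficients are bounded and measurable in time, and $\gamma>0$. The zero-mean Gaussian state $x(0)$ and the standard Brownian motions $w,v^1,v^2$ are mutually independent.

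Let $\mathcal V$ denote the Volterra operators between $L^2[0,T]$ spaces with square-integrable kernels, normed by $\|\cdot\|_2$. These operators are compact. Iterating the Cauchy–Schwarz inequality gives

$$\|V^k\|\le\|V\|_2^k/\sqrt{k!}\,.\tag{16}$$

Thus $(I-V)^{-1}$ exists, is continuous in $V$, and is bounded on bounded subsets of $\mathcal V$.

Write $x=x^0+L_1u^1+L_2u^2$, where $x^0$ is the uncontrolled state and $L_i\in\mathcal V$. After subtracting its own effect, player 1 sees

$$dy^1=(F_1x^0+D_1u^2)\,dt+dv^1,\qquad D_1=F_1L_2,$$

and symmetrically for player 2, with $D_2=F_2L_1$. A *linear strategy* is

$$u^i(t)=\int_0^tK_i(t,s)\,dy^i(s)+e^i(t),$$

abbreviated $u^i=K_i\,dy^i+e^i$. Here $K_i\in\mathcal V$, and $e^i$ is a private zero-mean Gaussian element of $L^2[0,T]$ with trace-class covariance $N_i$. The pairs $(K_i,N_i)$ form a closed convex set $\mathcal L_i$ in the Banach space given by the Hilbert–Schmidt and trace norms.

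Fix $\tau\in\mathcal L_2$. The process $a^2=K_2\,dv^2+e^2$ has covariance $W_2=K_2K_2^\top+N_2$. In place of (4), we have $dy^1=d\eta+Gu^1dt$, where

$$d\eta=b\,dt+dv^1,\qquad b=F_1x^0+D_1(K_2F_2x^0+a^2),\qquad G=D_1K_2D_2.\tag{17}$$

Equation (5) holds with $\ell$ linear in $(x^0,a^2)$. The pair $(b,\ell)$ is independent of $v^1$. The operator $H$ is the identity plus a compact operator; for player 2, it is $\gamma^2I$ plus a compact operator. By (16), equations (6)–(8) also hold, with

$$u^1=Q\,d\eta+f,\qquad \Sigma=I+V_{bb},\qquad \Lambda=V_{\ell b}.$$

Let $\Gamma_1$ consist of the strategies that, against every linear opponent, produce a finite-energy control progressively measurable with respect to $\eta$ and an independent seed. This includes every finite-energy measurement-feedback law whose loop equations have nonanticipative strong solutions. Define $\Gamma_2$ in the same way. Define $\gamma^*$ by (13), with $K_1\in\mathcal V$ and output $(S_Tx(T),Sx,u^1)$.

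**Lemma II.8.** The following hold, also with the players exchanged.

1. Lemma II.2 remains valid.
2. Lemma II.3 remains valid, and $\Phi_1$ maps bounded sets to relatively compact sets.
3. Suppose that $H\succeq\varepsilon I$ against some $\tau_0\in\mathcal L_2$, where $\varepsilon>0$. Then $J(\cdot,\tau_0)$ is bounded below and each $\mathcal S_c$ is bounded. Moreover, $\mathcal S_c$ is compact in a topology for which every $J(\cdot,\tau)$, $\tau\in\mathcal L_2$, is lower semicontinuous on $\mathcal S_c$.

*Proof.* See Appendix D. ∎

**Theorem II.9.** For every $\gamma>0$, the game (15) has a value given by (9). It has a linear saddle point if $\gamma>\gamma^*$, and $J^*=+\infty$ if $\gamma<\gamma^*$.

*Proof.* Against $\tau_0=(0,0)$, we have $H\succeq I$. We follow the proof of Theorem II.5.

Part 3 of Lemma II.8 supplies the finite subcover in Step 1 and the minimizer in Step 4. The weights $p$, and hence $\alpha$, are continuous in norm by (8). The map $\alpha$ equals $\tau_0$ outside the bounded set $\mathcal S_{c+1}$, so its range is relatively compact by part 2. The closed convex hull $\mathcal K$ of this range is compact by Mazur's theorem, and it lies in $\mathcal L_2$.

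Step 2 is unchanged. In Step 3, we use Schauder's theorem: a continuous self-map of a nonempty compact convex subset of a Banach space has a fixed point. This proves (9).

If $\gamma>\gamma^*$, some $K_1$ makes $\gamma^2I-\Theta^\top\Theta$ uniformly positive. Part 3 then applies to player 2 and gives a saddle point. If $\gamma<\gamma^*$, this operator has a negative direction for every $K_1$, so $J^*=\infty$ as in Corollary II.6. ∎

## III. Multiple Players

We return to discrete time and allow $m$ players with unrelated costs. Player $i$ observes

$$y^i=C_i\xi+v^i+\sum_{j\ne i}D_{ij}u^j,$$

where the $D_{ij}$ are strictly causal and $\xi,v^1,\dots,v^m$ are independent standard Gaussian vectors. Its cost $J_i$ is the expectation of an arbitrary quadratic form in $(\xi,u^1,\dots,u^m)$. Strategies are defined as in Section II-A.

Some restriction is needed here, even in a one-stage game.

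**Example 2.** Let $y^i=\xi+v^i$ be scalar, with

$$J_1=\mathbb E(u^1-2u^2-\xi)^2,\qquad J_2=\mathbb E(u^2-2u^1)^2.$$

Best replies require $K_1=K_2+1/2$ and $K_2=K_1$. Thus there is no linear equilibrium.

We therefore give player $i$ an energy budget $P_i>0$.

**Definition III.1 (Equilibrium with energy budgets).** A profile is an equilibrium if every player meets its budget, and no player can lower its cost by a measurable strategy that meets its budget against the others' strategies.

**Theorem III.2.** For all quadratic costs and all budgets, there is an equilibrium in linear strategies.

*Proof.* Against linear opponents, player $i$ faces a problem of the form (4)–(8), with data $G_i,\Sigma_i,H_i,\Lambda_i$. The proof of Lemma II.2 applies, so only linear deviations matter.

The vector $\eta$ is $v^i$ plus an independent term, so $\Sigma_i\succeq I$. Let $\Sigma_i=U_iU_i^\top$ be the Cholesky factorization, and put $Z=QU_i$ and $W=ZZ^\top+R$. In these variables, the linear strategies that meet the budget form the set

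$$\mathcal Z_i=\left\{(Z,W):\ Z\text{ causal},\ \begin{bmatrix}W&Z\\Z^\top&I\end{bmatrix}\succeq0,\ \operatorname{trace}W\le P_i\right\}.$$

This set is compact and convex, and it does not depend on the opponents.

Let $[\cdot]_t$ denote the part of a matrix indexed by stages $1,\dots,t$. By strict causality, $[G_i]_t$ and $[U_i]_t$ are continuous functions of the opponents' $[K_j]_{t-1}$ and $[N_j]_{t-1}$. By (7), $[K_i]_t$ and $[N_i]_t$ are continuous functions of $[Z]_t$, $[W]_t$, $[G_i]_t$, and $[U_i]_t$.

Forward recursion therefore assigns to each $z\in\prod_i\mathcal Z_i$ a unique linear profile $\sigma(z)$ in which $z_i$ represents $\sigma_i(z)$ against $\sigma_{-i}(z)$. The map $z\mapsto\sigma(z)$ is continuous.

Against $\sigma_{-i}(z)$, the cost of $(Z',W')\in\mathcal Z_i$ is a constant plus

$$2\operatorname{trace}(Z'U_i^{-1}\Lambda_i^\top)+\operatorname{trace}(H_iW').$$

This is linear in $(Z',W')$, with coefficients continuous in $z$. The sets of minimizers are thus nonempty and convex, and they have a closed graph. Kakutani's theorem gives a point $z$ at which each $z_i$ is a minimizer. The profile $\sigma(z)$ is an equilibrium. ∎

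## IV. Conclusions and Future Work

Matching second moments lets a player replace a lottery by a single noisy linear strategy, continuously in the opponent's strategy. This gave a minimax theorem for zero-sum LQG games with private measurements, with linear saddle points above a sharp threshold in both discrete and continuous time. The same parametrization gave linear equilibria for several players with energy budgets.

Our proofs do not provide an efficient algorithm for (14), and the optimal filters may use the entire measurement history. We also have not treated infinite horizons, or singular measurement noise in continuous time. These are natural next problems.

## Appendix A: Proof of Lemma II.2

Let $\chi=(\xi,e^2)$ and $\eta_{1:t}=(\eta_1,\dots,\eta_t)$. Since $G$ is strictly causal, induction in (4) shows that $u^1_t$ is a measurable function of $(\eta_{1:t},\omega^1)$.

Project $u^1_t$ orthogonally onto the linear span of the entries of $\eta_{1:t}$. Stacking the results gives $u^1=Q\eta+f$, with $Q$ causal and $f_t$ orthogonal to $\eta_{1:t}$.

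By joint Gaussianity, $\chi$ is the sum of a linear function of $\eta_{1:t}$ and a zero-mean vector independent of $(\eta_{1:t},\omega^1)$. The residual $f_t$ is orthogonal to the first term and independent of the second. Hence $V_{f\chi}=0$.

The linear strategy with coordinates $(Q,V_{ff})$ therefore gives $(\chi,u^1)$ the same second moments as $\sigma$ does. These moments determine both the energy and the cost (5). ∎

## Appendix B: Proof of Lemma II.3

Let $(Q_j,R_j)$ be the coordinates of $\sigma_j$ against $\tau$. Define

$$Q=\sum_jp_jQ_j,\qquad R=\sum_jp_j\big(R_j+(Q_j-Q)\Sigma(Q_j-Q)^\top\big).\tag{18}$$

Then $Q$ is causal and $R\succeq0$. Let $\Phi_1(p,\tau)$ be the strategy obtained from $(Q,R)$ by (7). Expanding (18) gives

$$Q\Sigma Q^\top+R=\sum_jp_j\big(Q_j\Sigma Q_j^\top+R_j\big),$$

so the cost identity follows from (8).

Formulas (6), (18), and (7) are continuous in $(p,G,\Sigma)$, and $(G,\Sigma)$ is continuous in $\tau$. If $p_j=1$, then $(Q,R)=(Q_j,R_j)$, and (7) returns $\sigma_j$. ∎

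## Appendix C: Proof of Lemma II.4

Choose $\varepsilon>0$ such that $H\succeq\varepsilon I$ against $\tau_0$. From (5),

$$J(\sigma,\tau_0)\ge J_0-\frac2\varepsilon\,\mathbb E\|\ell\|^2+\frac\varepsilon2\operatorname{trace}(Q\Sigma Q^\top+R).\tag{19}$$

This gives the lower bound.

Since $e^2$ has identity covariance, the vector $(\xi,K_2^0C_2\xi+e^2)$ has nonsingular covariance. The matrix $[C_1\ D_1]$ has full row rank, so (4) gives $\Sigma\succ0$. By (19), the coordinates $(Q,R)$ of $\mathcal S_c$ form a bounded set, which is closed by (8). Its image under the continuous map (7) is $\mathcal S_c$, which is therefore compact. ∎

## Appendix D: Proof of Lemma II.8

*Part 1.* For $Q\in\mathcal V$, we have

$$\|Q\|_2^2\le\mathbb E\|Q\,d\eta\|^2\le\|\Sigma\|\,\|Q\|_2^2.$$

Hence the processes $Q\,d\eta$ form a closed subspace of $L^2(dt\otimes d\mathbb P)$. Project $u^1$ onto it, and write $u^1=Q\,d\eta+f$.

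Test the orthogonality against kernels $g(t)\mathbf 1\{s\le r\le t\}$, with $g$ bounded and $r$ rational. By mean-square continuity of $\eta$, for almost every $t$ the variable $f(t)$ is orthogonal to all $\eta(r)$ with $r\le t$. It is also a function of these variables and the seed.

As in Appendix A, $f(t)$ is then orthogonal to the whole Gaussian space generated by $(x^0,v^1,a^2)$. Thus (8) holds with the trace-class operator $R=V_{ff}$. The linear strategy with coordinates $(Q,R)$ has the same cost and energy.

*Part 2.* We use (18) again. By (16), the result is continuous in $(p,G,\Sigma)$, with the Hilbert–Schmidt norm on $G$ and the operator norm on $\Sigma$. These data are continuous in $\tau$. It remains to show that they range over a relatively compact set when $\tau$ is bounded.

For compact operators $D,D'$, the map $Y\mapsto DYD'$ sends bounded sets to relatively compact sets, in either norm. Indeed, approximating $D$ and $D'$ by finite-rank operators approximates this map uniformly on bounded sets by finite-rank maps. This applies directly to $G=D_1K_2D_2$.

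Let $X$ be the covariance operator of $x^0$. By (17),

$$\Sigma=I+EE^\top+D_1W_2D_1^\top,\qquad E=F_1X^{1/2}+D_1K_2F_2X^{1/2}.$$

Since $D_1$ and $X^{1/2}$ are compact, the same observation applies to $\Sigma$.

*Part 3.* Inequality (19) holds, and $\Sigma\succeq I$. This gives the lower bound, and it bounds $\|Q\|_2^2+\operatorname{trace}R$ on $\mathcal S_c$. By (7) and (16), $\mathcal S_c$ is bounded.

Represent a strategy by $(K,W)$, where $W=KK^\top+N$. For $r>0$, consider

$$\mathcal B_r=\{(K,W):K\in\mathcal V,\ W\succeq KK^\top,\ \operatorname{trace}W\le r\}$$

with the weak operator topology on both components. Causality, the inequalities $\|K^\top h\|^2\le\langle h,Wh\rangle$, and the trace bound all survive weak limits. Together they imply that the limit $K$ lies in $\mathcal V$. Thus $\mathcal B_r$ is closed and bounded, hence compact and metrizable. For large $r$, it contains $\mathcal S_c$. It therefore suffices to prove that each $J(\cdot,\tau)$ is lower semicontinuous on $\mathcal B_r$.

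Fix $\tau$, and let $(K_n,W_n)\to(K,W)$ in $\mathcal B_r$. The corresponding controls are

$$u_n=\Pi_n(K_nb+a_n),\qquad \Pi_n=(I-K_nG)^{-1},$$

where $a_n=K_n\,dv^1+e_n$ has covariance $W_n$ and is independent of $(b,\ell)$. Define $u$ and $\Pi$ in the same way from $(K,W)$.

The operators $\Pi_n$ are uniformly bounded by (16). Moreover,

$$\Pi_n^\top-\Pi^\top=\Pi_n^\top G^\top(K_n-K)^\top\Pi^\top.$$

Since $G^\top$ is compact, $\Pi_n^\top h\to\Pi^\top h$ in norm for every $h$. Hence $\langle h,\Pi_nK_nb\rangle\to\langle h,\Pi Kb\rangle$ for every $h$ and every realization of $b$, with a bound of the form $\text{const}\cdot\|h\|\,\|b\|$.

Dominated convergence now gives $\mathbb E\langle u_n,\ell\rangle\to\mathbb E\langle u,\ell\rangle$. It also gives, for each fixed $h$,

$$\mathbb E\langle h,u_n\rangle^2=\mathbb E\langle h,\Pi_nK_nb\rangle^2+\langle\Pi_n^\top h,W_n\Pi_n^\top h\rangle\longrightarrow\mathbb E\langle h,u\rangle^2.$$

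Finally, $H$ is a positive multiple of the identity plus a compact self-adjoint operator. It has an orthonormal eigenbasis $(h_k)$ with eigenvalues $\mu_k$, of which only finitely many are negative. Applying Fatou's lemma to the remaining terms of

$$\mathbb E\langle u_n,Hu_n\rangle=\sum_k\mu_k\,\mathbb E\langle h_k,u_n\rangle^2$$

gives $\mathbb E\langle u,Hu\rangle\le\liminf_n\mathbb E\langle u_n,Hu_n\rangle$. By (5), $J(\cdot,\tau)$ is lower semicontinuous. ∎
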